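\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\eps{\varepsilon}
\def\qed{$\blacksquare$}

\title{A short proof of an explicit bound\\ for the second smallest prime non-residue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a non-principal character $\chi$ modulo a prime $p\geq 10^7$ and an arbitrary prime $u$,
we show that some non-residue of $\chi$ coprime to $u$ is less than $4.3\,p^{1/4}\log p$.
This contains a theorem of McGown, which requires $u\geq e^2\log p$ and has a constant greater than $6$.
The proof is a short count of fractions, combined with Weil's bound.
An appendix removes the use of Weil's bound, at the cost of replacing $4.3$ by $6$.
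\end{abstract}

\section{Introduction and Summary}\label{S:intro}

Throughout, $p$ is a prime and $\chi$ is a non-principal character modulo $p$.
The non-residues of $\chi$ are the positive integers at which $\chi$ is neither $0$ nor $1$,
and $q_1<q_2<\cdots$ are the primes among them.
Burgess~\cite{burgess:1957,burgess:1962} proved that $q_1\ll_\eps p^{1/(4\sqrt e)+\eps}$,
and Pollack~\cite{pollack} obtained the same exponent for each $q_n$.
The zero-free half-plane of the recent preprint~\cite{openai} would give much more asymptotically,
but we know of no explicit bounds derived from it.

The standard explicit bounds have exponent $1/4$.
Norton~\cite{norton} showed that $q_1<4.7\,p^{1/4}\log p$,
and Trevi\~no~\cite{trevino} lowered the constant to $1.1$ for $p>3$.
To reach $q_2$ one needs a small non-residue that avoids a given prime.
This is supplied by the main theorem of~\cite{mcgown}.

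\begin{theorem}[McGown]\label{T:mcgown}
If $p\geq p_0\geq 10^7$ and $u\geq e^2\log p$ is prime, then $\chi(n)\neq 1$ for some
positive integer $n<C(p_0)\,p^{1/4}\log p$ coprime to $u$.
\end{theorem}

Here $C(p_0)$ is an explicit decreasing function with $C(10^7)=11.0421$,
$C(10^{20})=6.1374$ and limit $\pi e/\sqrt2=6.0385\ldots$\,.
We give a simpler proof, which also lowers the constant and needs no condition on the size of $u$.

\begin{theorem}\label{T:main}
If $p\geq 10^7$ and $u$ is any prime, then $\chi$ has a non-residue $n$ with $(n,u)=1$ and
$$
  n<4.3\,p^{1/4}\log p\,.
$$
\end{theorem}

This implies Theorem~\ref{T:mcgown} for every $p_0$, as well as its more technical form,
Theorem~3 of~\cite{mcgown}. Since $u$ is unrestricted, two corollaries follow at once.

\begin{corollary}\label{C:1}
If $p\geq 10^7$, then $q_2<4.3\,p^{1/4}\log p$.
\end{corollary}

With no hypothesis on $q_1$, the bound in~\cite{mcgown} is $q_2<53\,p^{1/4}(\log p)^2$ for $p\geq 10^{19}$.
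Ma, McGown, Rhodes and Wanner~\cite{mmrw}, who also treat the later $q_n$, improved this to
$q_2\leq 2.408\,p^{1/4}(\log p)^{3/2}$ for $p\geq 10^7$.
Corollary~\ref{C:1} saves a further factor of order $(\log p)^{1/2}$.

\begin{corollary}\label{C:2}
If $p\geq 10^7$, then $q_1q_2<19\,p^{1/2}(\log p)^2$.
\end{corollary}

The corresponding result in~\cite{mcgown} has constant $24$, and assumes that $p\geq 10^{18}$
and that $\chi$ has odd order. We have not tried to optimize our constants.

\section{Outline of the Proof}\label{S:outline}

The proofs in~\cite{mcgown} and~\cite{mmrw} compare two estimates for a high moment of a short character sum.
The upper estimate comes from Weil's bound and a count of degenerate tuples.
The lower one uses a family of disjoint intervals and an explicit estimate for a totient sum.
Multiples of $u$ spoil some of the terms, and this loss has to be controlled while two parameters are optimized.

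We arrange instead that no term is spoiled. It is then enough to count the translates of a fixed set
on which $\chi$ is exactly constant, and neither moments nor totient sums are needed.

\begin{definition}
For a finite set $J$ of integers, let
$$
  S(J):=\{x\in\F_p \,:\, \chi(x+j)\text{ has the same value for all } j\in J\}\,.
$$
\end{definition}

From now on $p\geq 10^7$, the order of $\chi$ is $k\geq 2$, and $h:=\lceil \log p/\log 4\rceil+1$.
Since $\log p>16.1$, we have
\begin{equation}\label{E:h}
  2^{h-1}\geq\sqrt p\,,\qquad 13\leq h<0.85\log p\,.
\end{equation}
The upper bound that we need is the standard count of character patterns
(compare, for instance, \cite[Lemma~2.1]{zhou.wu}). Its proof is in \S\ref{S:lemma}.

\begin{lemma}\label{L:upper}
If $J$ consists of $h$ integers that are distinct modulo $p$, then $|S(J)|\leq h\sqrt p$.
\end{lemma}

The lower bound, proved in \S\ref{S:prop}, is the following.

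\begin{proposition}\label{P:lower}
Let $u$ be prime, let $B\in\Z^+$, and put $H:=3h(B+1)$.
Assume that $HB<p$ and that $\chi(n)=1$ whenever $1\leq n<H$ and $u\nmid n$.
Then $|S(J)|\geq HB/8$ for some set $J$ of $h$ integers in $[0,3h)$.
\end{proposition}

The two bounds conflict as soon as $B^2\geq\frac83\sqrt p$, and this gives the theorem (\S\ref{S:theorem}).

The underlying idea, that dividing a progression $a+jb$ of residues by $b$ produces a run on which $\chi$ is constant,
is due to Burgess; see~\cite{tao} for an exposition.
Indexing the runs by the fractions $a/b$ is familiar from later proofs of his inequality
(see~\cite[Theorem~12.6]{ik} and~\cite{kpt}).
The step that we have not seen elsewhere is the treatment of $u$: we use two sets of shifts $j$,
chosen so that for any given fraction $u$ can spoil at most one of them.

The only result quoted in the proof is Weil's bound, on which~\cite{mcgown} and~\cite{mmrw} also depend.
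Appendix~\ref{S:stepanov}, which is not needed for the results above, shows that
Theorem~\ref{T:mcgown} can be proved in full without it.

\section{Proof of Lemma~\ref{L:upper}}\label{S:lemma}

We use Weil's bound in the following form (see~\cite[Theorem~5.41]{ln}):
if $f\in\F_p[x]$ is monic, is not the $k$th power of a polynomial, and has at most $h$ distinct roots
in $\overline{\F}_p$, then
$$
  \Bigl|\sum_{x\in\F_p}\chi(f(x))\Bigr|\leq (h-1)\sqrt p\,.
$$

\noindent\textbf{Proof of Lemma~\ref{L:upper}.}
With $\zeta$ running over the complex $k$th roots of unity, and with $0^0=1$, put
$$
  W(x):=\sum_{\zeta}\,\prod_{j\in J}\Bigl(\frac1k\sum_{m=0}^{k-1}\bigl(\zeta\chi(x+j)\bigr)^m\Bigr)\,.
$$
Each factor equals $0$, $1/k$ or $1$, so $W\geq 0$; and $W=1$ on $S(J)$.
Expanding the product and summing over $\zeta$ shows that $W(x)$ is the average of
$\chi\bigl(\prod_{j}(x+j)^{m_j}\bigr)$ over the $k^{h-1}$ vectors
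$(m_j)\in\{0,\dots,k-1\}^J$ with $k\mid\sum_j m_j$.
Weil's bound applies to every vector except zero. Hence, by~(\ref{E:h}),
$$
  |S(J)|\leq\sum_{x\in\F_p}W(x)\leq\frac{p}{k^{h-1}}+(h-1)\sqrt p\leq h\sqrt p\,.
  \;\;\text{\qed}
$$

\section{Proof of Proposition~\ref{P:lower}}\label{S:prop}

Among any three consecutive integers there are two whose remainders on division by $u$ differ by $1$.
We may therefore choose in $[0,3h)$ a set $J_0$ of $h$ integers with even remainder
and a set $J_1$ of $h$ integers with odd remainder.
No element of $J_0$ is congruent modulo $u$ to an element of $J_1$.

Let $T$ be the set of pairs $(a,b)$ of positive integers with $a+3hb\leq H$, so that
$$
  |T|=\sum_{b=1}^{B}3h(B+1-b)=\frac{HB}{2}\,.
$$
For a prime $\ell$, the pairs in $T$ with $\ell\mid a$ and $\ell\mid b$ are the upper right corners of
disjoint $\ell\times\ell$ blocks of points of $T$, so there are at most $|T|/\ell^2$ of them. Since
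$$
  \sum_{\ell}\frac1{\ell^2}<\frac14+\sum_{m\geq1}\frac{1}{(2m+1)^2-1}=\frac12\,,
$$
at least $HB/4$ pairs in $T$ are coprime.
These give distinct elements $a/b$ of $\F_p$: as $|ab'-a'b|<HB<p$,
the congruence $ab'\equiv a'b\pmod p$ forces $ab'=a'b$.

Fix a coprime pair $(a,b)\in T$.
If $u$ divided both $a+jb$ and $a+j'b$ with $j\in J_0$ and $j'\in J_1$,
then it would divide $(j-j')b$, hence $b$, and hence also $a$.
So for some $i\in\{0,1\}$, none of the numbers $a+jb$ with $j\in J_i$ is a multiple of $u$.
These numbers lie in $[1,H)$, and therefore
$$
  \chi(a/b+j)=\overline{\chi}(b)\chi(a+jb)=\overline{\chi}(b)\qquad\text{for all } j\in J_i\,.
$$
Thus $a/b\in S(J_0)\cup S(J_1)$, and one of these two sets has at least $HB/8$ elements.~\qed

\section{Proofs of the Theorem and the Corollaries}\label{S:theorem}

\noindent\textbf{Proof of Theorem~\ref{T:main}.}
Take $B:=\lceil\sqrt{8/3}\;p^{1/4}\rceil$ and $H:=3h(B+1)$.
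As $p^{1/4}>56$, we have $B+1<1.67\,p^{1/4}$. Then~(\ref{E:h}) gives
$$
  H<4.3\,p^{1/4}\log p\,,\qquad HB<8\sqrt p\,\log p<p\,.
$$
If no non-residue less than $H$ were coprime to $u$, Proposition~\ref{P:lower} would provide
a set $J$ of $h$ integers, distinct modulo $p$, with
$$
  |S(J)|\geq\frac{HB}{8}>\frac{3hB^2}{8}\geq h\sqrt p\,.
$$
This contradicts Lemma~\ref{L:upper}.~\qed

\vspace{1ex}
\noindent\textbf{Proof of Corollaries~\ref{C:1} and~\ref{C:2}.}
Let $n$ be given by Theorem~\ref{T:main} with $u=q_1$.
Some prime factor of $n$ is a non-residue, and it is not $q_1$.
Hence $q_2\leq n$ and $q_1q_2<n^2$, and $4.3^2<19$.~\qed

\appendix

\section{A Proof without Weil's Bound}\label{S:stepanov}

Up to a factor of $2$, Lemma~\ref{L:upper} can be proved directly.

\begin{lemma}\label{L:elem}
If $J$ consists of $h$ integers that are distinct modulo $p$, then $|S(J)|\leq 2h\sqrt p$.
\end{lemma}

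To use this in \S\ref{S:theorem}, take $B:=\lceil\sqrt{16/3}\;p^{1/4}\rceil$.
Then $B+1<2.35\,p^{1/4}$, so $H<6\,p^{1/4}\log p$ and $HB<15\sqrt p\,\log p<p$, while $HB/8>2h\sqrt p$.
We obtain Theorem~\ref{T:main} with the constant $6$, which is still smaller than every $C(p_0)$.

The proof of Lemma~\ref{L:elem} is by Stepanov's method~\cite{stepanov}.
Both the construction and the norm argument below are adapted from the standard treatment of $y^k=f(x)$
(see~\cite[Chapter~I]{schmidt}).
Related auxiliary polynomials are applied to shifted subgroups in~\cite{sv} and to non-residues in~\cite{fkms}.

Write $d:=(p-1)/k$. Given distinct $c_1,\dots,c_r\in\F_p^\times$, define
$$
  Y_e:=\prod_{i=1}^r(1+c_it)^{de_i}\in\F_p[t]\qquad\text{for } e\in\{0,\dots,k-1\}^r\,.
$$

\begin{lemma}\label{L:nonzero}
Let $D\in\Z^+$ satisfy $k^r(D-1+r)<p$.
If the polynomials $P_e\in\F_p[t]$ have degree less than $D$ and are not all zero,
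then $t^p$ does not divide $\sum_e P_eY_e$.
\end{lemma}

\noindent\textbf{Proof.}
Since $p\nmid k$, there are $z_i\in 1+t\,\F_p[[t]]$ with $z_i^k=1+c_it$.
We have $(1+c_it)^d=z_i^{p-1}\equiv z_i^{-1}\pmod{t^p}$, so it suffices to show that $t^p$ does not divide
$$
  \alpha:=\sum_e P_e\prod_{i=1}^r z_i^{k-1-e_i}\,.
$$
The $1+c_it$ are pairwise non-associate irreducibles, so they generate a group of order $k^r$
in $\F_p(t)^\times$ modulo $k$th powers. Also, $\F_p$ contains the $k$th roots of unity.
By Kummer theory (see~\cite[Chapter~VI, \S8]{lang}), adjoining the $z_i$ to $\F_p(t)$ gives a Galois extension of degree $k^r$,
whose automorphisms multiply the $z_i$ independently by $k$th roots of unity.
The $k^r$ monomials in the $z_i$ displayed above thus form a basis, and $\alpha\neq0$.

Let $\nu\neq 0$ be the product of the $k^r$ conjugates of $\alpha$.
Expanded formally, this product is unchanged when any $z_i$ is multiplied by a $k$th root of unity,
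so it is a polynomial in $t$ and the $z_i^k=1+c_it$.
Giving $t$ weight $1$ and each $z_i$ weight $1/k$, we see that $\nu\in\F_p[t]$ has degree at most $k^r(D-1+r)<p$.
Hence $t^p\nmid\nu$. All the conjugates lie in $\F_p[[t]]$, so $t^p\nmid\alpha$.~\qed

\vspace{1ex}
\noindent\textbf{Proof of Lemma~\ref{L:elem}.}
Let $r\in\Z^+$ be minimal with $k^r\geq\sqrt p/3$; by~(\ref{E:h}), $r\leq h-2$.
Choose distinct $j_0,\dots,j_r\in J$ and put $c_i:=j_i-j_0$.
For $x\in S(J)$ the common value of the $\chi(x+j)$ is not zero, and $\chi(y)=1$ exactly when $y^d=1$.
So $x\mapsto 1/(x+j_0)$ maps $S(J)$ injectively into
$$
  Z:=\{\tau\in\F_p \,:\, (1+c_i\tau)^d=1\text{ for } i=1,\dots,r\}\,.
$$
If $r=1$, then $|Z|\leq d<3\sqrt p$ and we are done.
If $r\geq2$, then $r\leq 2k^{r-2}$, so $rk^r\leq 2k^{2(r-1)}<2p/9$.
The integer $D:=\lceil p/k^r\rceil-r$ then satisfies
$$
  k^r(D-1+r)<p\,,\qquad k^rD>7p/9\,,\qquad D<3\sqrt p\,.
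$$
Consider the polynomial
$$
  F:=\sum_{s=0}^{h-1}\sum_e P_{e,s}\,Y_e\,t^{ps}\,,\qquad \deg P_{e,s}<D\,,
$$
where the $hk^rD>7hp/9$ coefficients of the $P_{e,s}\in\F_p[t]$ are to be chosen.
We have $\deg F<(h+r)p<2hp$.
Moreover $F\neq 0$ unless every $P_{e,s}$ is zero:
apply Lemma~\ref{L:nonzero} to the least $s$ for which some $P_{e,s}\neq 0$.

Put $\Pi:=\prod_i(1+c_it)$ and $\delta:=\Pi\cdot\partial/\partial t$. For any polynomial $P$,
$$
  \delta(PY_et^{ps})=\Bigl(\Pi P'+P\sum_{i=1}^r\frac{de_ic_i\,\Pi}{1+c_it}\Bigr)Y_et^{ps}\,.
$$
Hence $\delta^mF=\sum_{s,e}P_{e,s,m}Y_et^{ps}$, where $P_{e,s,m}$ depends linearly on $P_{e,s}$
and has degree less than $D+m(r-1)$.
For $\tau\in Z$ we have $Y_e(\tau)=1$ and $\tau^p=\tau$, so $\delta^mF$ agrees on $Z$ with
$$
  Q_m:=\sum_{s,e}P_{e,s,m}\,t^s\,,\qquad \deg Q_m<D+h+m(r-1)\,.
$$
Let $M:=\lceil\sqrt p\,\rceil$. Since $13\leq h\leq\sqrt p/2$, the number of homogeneous linear equations
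needed to make $Q_0,\dots,Q_{M-1}$ vanish identically is at most
$$
  M\Bigl(D+h+\frac{(r-1)(M-1)}{2}\Bigr)
  \leq(p+\sqrt p)\Bigl(\frac h2+2\Bigr)
  <\frac{7hp}{9}\,.
$$
There is therefore an $F\neq0$ such that $\delta^mF$ vanishes on $Z$ for $0\leq m<M$.

Let $\tau\in Z$ and write $F=(t-\tau)^vG$ with $G(\tau)\neq0$.
If $v<M$, then $(\delta^vF)(\tau)=v!\,\Pi(\tau)^vG(\tau)\neq0$, which is impossible.
So $F$ vanishes to order at least $M$ at each point of $Z$, and $|Z|\leq(\deg F)/M<2h\sqrt p$.~\qed

\begin{thebibliography}{99}

\bibitem{burgess:1957}
D.~A. Burgess, \emph{The distribution of quadratic residues and non-residues},
Mathematika 4 (1957), 106--112.

\bibitem{burgess:1962}
D.~A. Burgess, \emph{On character sums and primitive roots},
Proc. London Math. Soc. (3) 12 (1962), 179--192.

\bibitem{fkms}
M.~Forbes, N.~Kayal, R.~Mittal, C.~Saha,
\emph{Square root bound on the least power non-residue using a Sylvester--Vandermonde determinant},
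arXiv:1104.4557.

\bibitem{ik}
H.~Iwaniec, E.~Kowalski, \emph{Analytic Number Theory},
Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{kpt}
B.~Kerr, J.~Punch, T.~Trudgian, \emph{Burgess' bounds with prime moduli},
arXiv:2611.08816.

\bibitem{lang}
S.~Lang, \emph{Algebra}, revised 3rd ed., Springer, 2002.

\bibitem{ln}
R.~Lidl, H.~Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem{mmrw}
S.~Ma, K.~J. McGown, D.~Rhodes, M.~Wanner,
\emph{Explicit bounds for small prime nonresidues}, arXiv:1902.04194.

\bibitem{mcgown}
K.~J. McGown, \emph{On the second smallest prime non-residue},
J. Number Theory 133 (2013), 1289--1299; arXiv:1011.4492.

\bibitem{norton}
K.~K. Norton, \emph{Numbers with small prime factors, and the least $k$th power non-residue},
Mem. Amer. Math. Soc. 106, 1971.

\bibitem{openai}
OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$},
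preprint, 2026.

\bibitem{pollack}
P.~Pollack, \emph{Bounds for the first several prime character nonresidues},
Proc. Amer. Math. Soc. 145 (2017), 2815--2826.

\bibitem{schmidt}
W.~M. Schmidt, \emph{Equations over Finite Fields: An Elementary Approach},
Lecture Notes in Math. 536, Springer, 1976.

\bibitem{sv}
I.~D. Shkredov, I.~V. Vyugin, \emph{On additive shifts of multiplicative subgroups},
arXiv:1102.1172.

\bibitem{stepanov}
S.~A. Stepanov, \emph{On the number of points of a hyperelliptic curve over a finite prime field},
Izv. Akad. Nauk SSSR Ser. Mat. 33 (1969), 1171--1181.

\bibitem{tao}
T.~Tao, \emph{The least quadratic nonresidue, and the square root barrier},
blog post, What's new, 2009.

\bibitem{trevino}
E.~Trevi\~no, \emph{The least $k$-th power non-residue},
J. Number Theory 149 (2015), 201--224.

\bibitem{zhou.wu}
J.~Zhou, H.~Wu, \emph{Covering finite fields by translates of multiplicative subgroups},
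arXiv:2610.25228.

\end{thebibliography}

\end{document}
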